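# A short proof of noncompactness for the constant $Q$-curvature equation of every order

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P_g$ be the GJMS operator of order $2N$ in dimension $n>2N$, and let $g_c$ be the round metric on $\mathbb S^n$. Put
$$v=\frac n2,\qquad p=\frac{v+N}{v-N},\qquad c=\frac{\Gamma(v+N)}{\Gamma(v-N)}.$$
Let $\mathcal Z(g)$ be the set where the Weyl tensor and its derivatives through order $\lfloor (n-2N-4)/2\rfloor$ vanish. At a point of $\mathcal Z(g)$, the *mass* is the constant term of the Green function in conformal normal coordinates, after removing the leading singularity and the nonradial terms.

**Theorem.** Suppose that
$$n-2N\ge\begin{cases}23&N=1,\\ 21&N=2,3,\\ 20&N=4,5,\\ 19&6\le N\le 8,\\ 18&9\le N\le 17,\\ 17&N\ge18.\end{cases}\tag{1}$$
For every $L$, there is a smooth, non-locally-conformally-flat metric $g$ on $\mathbb S^n$, arbitrarily $C^L$-close to $g_c$, such that:

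1. the equation $P_gu=cu^p$ has smooth positive solutions $u_j$ with $\max u_j\to\infty$;
2. $P_g$ is coercive and its Green function is strictly positive;
3. the mass is positive at every point of $\mathcal Z(g)$.

**Previous results.** Noncompactness is due to Brendle [B] and Brendle–Marques [BM] for $N=1$, to Wei–Zhao [WZ] for $N=2$, and to Gong–Kim–Wei [GKW1] for $N=3$. The theorem as stated is the main theorem of Gong–Kim–Wei [GKW2]. The range (1) is sharp [KMS, GKW1, GKW3].

The proof in [GKW2] quotes the constructions for $N\le3$. For $N\ge4$ it computes ten rational functions of $(n,N)$ by computer algebra, using Cauchy transforms and symbolic linear systems. It then checks the signs of 1446 coefficients of polynomials of degree 41. Its mass assertion relies on [GKW3].

**What is new.** The statement is not new. The proof below treats all $N\ge1$ together and uses no result of the papers just cited. There are four simplifications.

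* In a suitable basis, the radial Laplacian and the dilation are both bidiagonal. The energy is then given by one sequence, computed from a first-order recurrence with positive coefficients (§3).
* This recurrence is monotone in the parameters. The range (1) therefore reduces to eight pairs $(N,n)$, which can be checked with a pocket calculator (§4).
* A stable critical point is found by choosing between the two roots of a quadratic (§5). The gluing needs no estimates for parameter derivatives of the nonlinear correction (§7).
* A generic perturbation makes $\mathcal Z(g)$ a single point. There, positivity of the mass follows from one integration (§6).

The bubble construction and the use of a free constant term come from [B, BM]. From [GKW2] I take the idea of computing the Hessian from the linearized Fefferman–Graham expansion and the second variation of volume, as well as the use of Clausen's identity for the scalar solution. The tensor $H$, the operator $A$, and the gauge argument in §5 also come from there. A reduction of the energy matrices to finitely many scalar pairings appears in [GKW3].

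**Standard facts used.**

**(F1)** [GJMS, GZ, Br] The operator $P_g$ is natural, self-adjoint and conformally covariant, with principal part $(-\Delta_g)^N$. On $(\mathbb S^n,g_c)$ it acts on harmonics of degree $i$ by $\Gamma(i+v+N)/\Gamma(i+v-N)$. Its Green function there is $\gamma|x-y|^{2N-n}$, with $\gamma>0$ and $|x-y|$ the chordal distance.

**(F2)** [FG, Chapters 3–4] Put $s=2e^{-r}$. There is a family $\gamma_r$ with $s^2\gamma_r=g+s^2g^{(2)}+\dots+s^{2N}g^{(2N)}$ such that $g_+=dr^2+\gamma_r$ satisfies $|\mathrm{Ric}(g_+)+ng_+|_{g_+}=o(s^{2N})$. The tangential part of this equation determines the coefficients recursively.

**(F3)** [GZ, §4] Put $\lambda=v^2-N^2$. There is a unique, recursively determined $Y=s^{v-N}(1+f_1s^2+\dots+f_{N-1}s^{2N-2})$ with $(\Delta_{g_+}+\lambda)Y=O(s^{v+N})$. The coefficient of $s^{v+N}$ in this expression is $(-1)^N4^{1-N}(N-1)!^{-2}P_g1$.

**(F4)** [DLMF, 16.12.2, 15.8.1] The identities of Clausen and Euler are
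$$ {}_2F_1(a,b;a+b+\tfrac12;\zeta)^2={}_3F_2(2a,2b,a+b;2a+2b,a+b+\tfrac12;\zeta),$$
$$ {}_2F_1(a,b;e;\zeta)=(1-\zeta)^{e-a-b}\,{}_2F_1(e-a,e-b;e;\zeta).$$
We use them only for coefficients whose denominators are nonzero.

Throughout, $(a)_k$ is the rising factorial and $C$ denotes positive constants. We write $g_c=\Omega^2|dx|^2$ with $\Omega=2/(1+|x|^2)$, and $o$ is the point at infinity. Metric variations are regarded as endomorphisms. TT means trace-free and divergence-free.

## 2. The second variation of total $Q$-curvature

Let $\mathcal A=\nabla^*\nabla+2$ on $\mathbb S^n$. It preserves TT tensors, and the variation of the Ricci endomorphism in a TT direction $h$ is $\frac12\mathcal Ah$. Define
$$B_k(a)=\prod_{i=0}^{k-1}\bigl(a+i(n-1-i)\bigr),\qquad m_k(a)=\frac{(\frac12-v)_k\,B_k(a)}{k!\,(n-k)_k(1-v)_k},$$
$$\mathcal G(\zeta)=\sum_{k=0}^{N-1}\mathcal G_k\zeta^k,\qquad \mathcal G_k=\frac{(v+1-N)_k(-v-N)_k(\frac12-N)_k}{k!\,(1-2N)_k(1-N)_k}>0 .$$

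**Proposition 1.** Let $h$ be a smooth TT tensor and $g_\eta=g_ce^{\eta h}$. Then $P_{g_\eta}1=c+O(\eta^2)$. The coefficient of $\eta^2$ in $\int P_{g_\eta}1$ is $\langle h,\Lambda(\mathcal A)h\rangle_{L^2}$, where
$$\Lambda(a)=-C\,[\zeta^{N-1}]\ \frac{\mathcal G(\zeta)}{\sqrt{1-\zeta}}\sum_{k=1}^N\frac{k\,m_k(a)}{n+1-2k}\,\zeta^{k-1}.\tag{2}$$
In particular, $\Lambda$ has degree $N$ and negative leading coefficient.

*Proof.* Put $S=\sinh r$ and $\zeta=-S^{-2}$, so that $\coth r=\sqrt{1-\zeta}$. Primes denote $\partial_r=-s\partial_s$. We compute with formal series in $s$, to the orders given in (F2) and (F3). Let $\mathrm{CT}$ denote the coefficient of $s^0$. It vanishes on $r$-derivatives. We have
$$(\zeta^k)'=-2k\coth r\,\zeta^k,\qquad (\partial_r^2+n\coth r\,\partial_r)\zeta^k=2k(2k-n)\zeta^k-2k(2k+1-n)\zeta^{k+1}.\tag{3}$$

*Step 1: first order.* The shape operator $I\!I=\frac12\gamma_r^{-1}\gamma_r'$ satisfies
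$$\mathrm{Ric}_{\gamma_r}-I\!I'-(\operatorname{tr}I\!I)\,I\!I=-n.$$
Linearize at $\gamma_r=S^2g_c$ and use the uniqueness in (F2). This gives $\gamma_r=S^2g_c\exp(\eta\psi+O(\eta^2))$, where $\psi$ is TT and
$$\psi''+n\coth r\,\psi'=S^{-2}\mathcal A\psi,\qquad \psi|_{s=0}=h.$$
Write an eigenvalue of $\mathcal A$ as $l(l+n-1)$. By (3), on its eigenspace $\psi={}_2F_1(\frac l2,\frac{1-n-l}2;1-v;\zeta)\,h$. Clausen's identity gives
$$M:=\|\psi\|_{L^2}^2=\sum_kM_k\zeta^k,\qquad M_k=\langle h,m_k(\mathcal A)h\rangle.$$

*Step 2: the area.* Write $dv_{\gamma_r}=S^n(1+\eta^2\vartheta+O(\eta^3))\,dv_{g_c}$ and $\theta=\int\vartheta\,dv_{g_c}$. Then $\theta=O(s^2)$, and modulo $\eta^3$,
$$\operatorname{tr}I\!I=n\coth r+\eta^2\vartheta',\qquad |I\!I|^2=\tfrac1n(\operatorname{tr}I\!I)^2+\tfrac14\eta^2|\psi'|^2.$$
The coefficient of $\eta^2$ in $\int R_{\gamma_r}dv_{g_c}$ is $-S^{-2}\bigl(2(n-1)\theta+\frac14\langle\psi,\mathcal A\psi\rangle\bigr)$. The first term is the linearized scalar curvature of the second-order part of $\gamma_r$. The second follows from $\frac d{d\eta}\int R=-\int\langle \mathrm{Ric},\psi\rangle$ along $g_ce^{\eta\psi}$.

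Integrating the scalar curvature equation
$$R_{\gamma_r}-2\operatorname{tr}I\!I'-(\operatorname{tr}I\!I)^2-|I\!I|^2=-n(n+1)$$
therefore gives
$$S^n\bigl(\theta''+(n+1)\coth r\,\theta'+(n-1)S^{-2}\theta\bigr)=-\tfrac18S^n\bigl(\|\psi'\|^2+S^{-2}\langle\psi,\mathcal A\psi\rangle\bigr)=-\tfrac1{16}(S^nM')'.$$
Let $V'=S^n\theta$ and $\Xi=S^n\theta-nV\coth r$. Direct differentiation shows that the left side is $(S^{-1}(S\Xi)')'$. Since $2N<n$, only negative powers of $s$ are involved, so there are no constants of integration. Hence $(S\Xi)'=-\frac1{16}S^{n+1}M'$, and
$$\Xi=\frac{S^n}8\sum_{k=1}^N\frac{kM_k}{n+1-2k}\zeta^k.\tag{4}$$

*Step 3: the energy.* Define
$$I_\eta(Y)=\mathrm{CT}\int(|dY|_{g_+}^2-\lambda Y^2)\,dv_{\gamma_r}=-\mathrm{CT}\int Y(\Delta_{g_+}+\lambda)Y\,dv_{\gamma_r}.$$
Let $Y_\eta$ be the function in (F3) for $g_\eta$. Then $I_\eta(Y_\eta)=(-1)^{N-1}C\int P_{g_\eta}1$.

The function $u=Y_0$ depends only on $r$, so $\Delta_{g_+}u=u''+(\operatorname{tr}I\!I)u'$ varies by $O(\eta^2)$. The recursion in (F3) gives $Y_\eta-u=O(\eta^2)$ and $P_{g_\eta}1=c+O(\eta^2)$. Also $Y_\eta-u=O(s^{v-N+2})$, so this difference is $I_\eta$-orthogonal to $Y_\eta$. Thus $I_\eta(u)=I_\eta(Y_\eta)+O(\eta^4)$.

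The equation for $u$ gives $(u'^2+\lambda u^2)'=-2n\coth r\,u'^2$. Hence the coefficient of $\eta^2$ in $I_\eta(u)$ is
$$\mathrm{CT}\bigl[2u'^2V'-(u'^2+\lambda u^2)V'\bigr]=2\,\mathrm{CT}[u'^2\,\Xi].$$
The function $u'/S$ satisfies the equation of $u$ with $v$ replaced by $v+1$. By (3), through relative order $\zeta^{N-1}$,
$$u'=(N-v)S^{N-v}\,{}_2F_1\bigl(\tfrac{v+1-N}2,\tfrac{-v-N}2;1-N;\zeta\bigr).$$
Clausen's identity gives $u'^2=(v-N)^2S^{-n}(-\zeta)^{-N}\mathcal G(\zeta)$. By (3), $\mathrm{CT}[\coth r\,\zeta^k]$ is $1$ for $k=0$ and $0$ otherwise. Together with (4), this proves (2). ∎

## 3. The reduced energy

Put $d=8$, except that $d=10$ for $(N,n)=(2,25)$. Then (1) gives
$$v-N\ge d+\tfrac12.\tag{5}$$

### 3.1 Definition

Let $\mathcal H=\dot H^N(\mathbb R^n)$. For $z=(\xi,\varepsilon)\in\mathbb R^n\times(0,\infty)$ set
$$U_z=\Bigl(\frac{2\varepsilon}{\varepsilon^2+|x-\xi|^2}\Bigr)^{v-N},\qquad U=U_{(0,1)},\qquad L_z=(-\Delta)^N-pcU_z^{p-1}.$$
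The map $u\mapsto u/U$ identifies $\mathcal H$ with $H^N(\mathbb S^n)$. By (F1), $L_z:\mathcal H\to\mathcal H^*$ is self-adjoint and Fredholm, and its kernel $K_z$ is spanned by the components of $\nabla_zU_z$.

For a trace-free symmetric matrix field $k$ and a function $u$, put
$$[k]=\sum_{i\le2N}(1+|x|)^i|\partial^ik|,\qquad [u]=\sum_{i\le N}(1+|x|)^{i-N}|\partial^iu|.$$
Hardy's inequality gives $\|[u]\|_{L^2}\le C\|u\|_{\mathcal H}$. Expand the operator of the metric $e^k$ on $\mathbb R^n$ in powers of $k$:
$$P_k=P_0+P'(k)+P''(k,k)+R(k),\qquad P_0=(-\Delta)^N.$$
Every term contains $2N$ derivatives in total. Integrate by parts until at most $N$ fall on each test function. For $\sup[k]\le1$ we get
$$|\langle Tu,w\rangle|\le C\int[k]^m[u][w],\tag{6}$$
where $m=1,2,3$ for $T=P'(k),\,P''(k,k),\,R(k)$ respectively. Likewise $\|P_k-P_{\tilde k}\|\le C\sup[k-\tilde k]$.

If $Y$ is $U_z$ or one of its $z$-derivatives, then $[Y]\le C(1+|x|)^{N-n}$, locally uniformly in $z$. So $P'(k)Y\in\mathcal H^*$ and $\langle P''(k,k)U_z,Y\rangle$ are continuous in the norm
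$$\|k\|_*=\|(1+|x|)^{N-n}[k]\|_{L^2}.$$
By (5), polynomials of degree at most $d$ are limits of their cutoffs in this norm. The following formulas therefore extend from compactly supported $k$ to such polynomials.

By rotation invariance, the gradient of $\int P_g1\,dv_g$ at $g_c$ is a multiple of $g_c$. Conformal covariance then gives $\langle P'(k)U_z,U_z\rangle=0$. Differentiating in $z$ gives
$$\langle P'(k)U_z,\nabla_zU_z\rangle=0.\tag{7}$$
Thus $(0,U_z)$ is a critical point of $J(k,u)=\langle P_ku,u\rangle-\frac{2c}{p+1}\int u_+^{p+1}$. The quadratic part of $J$ there is
$$\mathcal Q_z(k,w)=\langle P''(k,k)U_z,U_z\rangle+2\langle P'(k)U_z,w\rangle+\langle L_zw,w\rangle.$$
By (7), the equation $L_zw_z=-P'(k)U_z$ has a unique solution $w_z\in K_z^\perp$, and it is smooth in $z$. Define $F_k(z)=\mathcal Q_z(k,w_z)$. Since $w_z$ is a critical point of $\mathcal Q_z(k,\cdot)$, we have, with $Z=\nabla_zU_z$,
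$$\tfrac12\nabla F_k(z)=\langle P''(k,k)U_z,Z\rangle+\langle P'(k)Z,w_z\rangle-\tfrac{cp(p-1)}2\int U_z^{p-2}w_z^2Z.\tag{8}$$
Let $\mathcal E$ be the symmetric bilinear form with $\mathcal E(k,k)=F_k(0,1)$. By translation and scaling,
$$F_k(\xi,\varepsilon)=\mathcal E\bigl(k(\xi+\varepsilon\,\cdot),\,k(\xi+\varepsilon\,\cdot)\bigr).$$

### 3.2 Radial profiles

Put $\omega_{ii}=0$, and for $i\ne j$ put $\omega_{ij}=\mathbf 1_{\{i-j\equiv\pm1 \bmod n\}}-\frac2{n-1}$. The rows of $\omega$ sum to zero. Hence
$$H_{ij}(x)=\mathbf 1_{\{i=j\}}\sum_l\omega_{il}x_l^2-\omega_{ij}x_ix_j$$
is trace-free, divergence-free and harmonic, and $H(x)x=0$. It is invariant under sign changes and cyclic permutations of the coordinates.

Let $t=|x|^2$. Every $k=f(t)H$ is TT for both $|dx|^2$ and $g_c$. Linearize the conformal change formula for the Ricci tensor of $\Omega^2e^{\eta k}$, using $kx=0$. The result is that $\mathcal A$ acts on each component $k_{ij}$ as the scalar operator $-\Delta_{g_c}$. Since $\Delta(fH)=4(tf''+(v+2)f')H$, we get $\mathcal A(fH)=(Af)H$, where
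$$Af=-(1+t)^2\bigl(tf''+(v+2)f'\bigr)+(n-2)(1+t)Df,\qquad Df=tf'+f.$$

Write $\mathcal E(f,\tilde f)$ for $\mathcal E(fH,\tilde fH)$, and put $\langle f\rangle=\int_0^\infty f\,t^{v+1}(1+t)^{-n}dt$. Proposition 1 gives $P'(fH)U=0$ and
$$\mathcal E(f,\tilde f)=C\langle f\,\Lambda(A)\tilde f\rangle.\tag{9}$$
This holds first for compactly supported profiles, and then by cutoff for polynomials of degree at most $d/2-1$. Indeed, $A$ raises degrees by at most one, so the integrands have degree at most $N+d-2<v-2$ and the integrals converge. In this range $A$ is symmetric for the pairing $\langle f\tilde f\rangle$, with no boundary terms.

The basis we use is
$$q_j(a)=\delta^j\prod_{i=0}^{j-1}\bigl(a-(i+2)(n+1+i)\bigr),\qquad \delta=\frac1{n+4}.$$
We have $q_1q_j=q_{j+1}+j(1+(j-1)\delta)q_j$. Induction on $i$ gives
$$q_iq_j=\sum_k k!\binom ik\binom jk\prod_{m=1}^k\bigl(1+(i+j-1-m)\delta\bigr)\ q_{i+j-k}.\tag{10}$$
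Define
$$\rho_\ell=\frac{(\ell+1)(v-\ell-\frac12)(v-\ell-1)}{(\ell+\frac12)\bigl((v-\ell)^2-N^2\bigr)},\qquad \alpha_\ell=\frac{\ell^2(\ell-1)}{2\ell+1}\cdot\frac{v+\ell-1}{v+2}\cdot\frac{v-\ell+\frac12}{(v-\ell)^2-N^2},$$
and
$$X_0=0,\quad X_{\ell+1}=\rho_\ell(1+X_\ell),\qquad \mu_0=1,\quad \mu_j=\alpha_{j+2}\Bigl(1+\frac1{X_{j+2}}\Bigr)\mu_{j-1}.\tag{11}$$
Let $\mu$ be the linear functional on polynomials of degree at most $d-2$ with $\mu(q_j)=\mu_j$.

**Proposition 2.** For polynomials $\pi,\tilde\pi$ of degree at most $d/2-1$,
$$\mathcal E\bigl(\pi(A)1,\tilde\pi(A)1\bigr)=-C\mu(\pi\tilde\pi),\qquad D\bigl(\pi(A)1\bigr)=(\mathcal D\pi)(A)1,$$
where $\mathcal D$ is the linear map given by
$$\mathcal Dq_j=(j+1)q_j+\tfrac12j(j+1)\bigl(1+(2j-2)\delta\bigr)q_{j-1}.\tag{12}$$
Moreover, $\mathcal E(t^i,t^i)<0$ for $0\le i\le d/2-1$.

*Proof. The dilation.* We have
$$At^i=-i(v+i+1)t^{i-1}+\bigl(n-2-2i(i+2)\bigr)t^i+(i+2)(v-1-i)t^{i+1}.$$
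Identify $\frac{(v-i)_i}{(v+2)_i}t^i$ with $(1+y)^i$. Then $D=(1+y)\partial_y+1$ and
$$A=y^2(1+y)\partial_y^2+y\bigl((v+5)y+n+4\bigr)\partial_y+(n+4)y+2n+2.$$
Both operators are now bidiagonal:
$$Ay^j=(j+2)(n+1+j)y^j+(j+2)(v+2+j)y^{j+1},\qquad Dy^j=(j+1)y^j+jy^{j-1}.$$
Hence $q_j(A)1=\delta^j(j+1)!\,(v+2)_j\,y^j$, which gives (12).

*The moments.* By (9) and the symmetry of $A$, it suffices to show that $\langle(\Lambda q_j)(A)1\rangle=-C\mu_j$ with $C$ independent of $j$. Write $\ell=j+2$ and $I_{k,j}=\delta^{-j}\langle (B_kq_j)(A)1\rangle$. We claim that, for $k+\ell<v$,
$$I_{k,j}=C\,\frac{(n-k)_k\,(k+\ell-1)!\,(\ell-1)!\,(v)_\ell}{(v-k-\ell)_\ell}.\tag{13}$$
The identity $(A+i(n-1-i))(1+t)^i=(i+2)(v-1-i)(1+t)^{i+1}$ gives
$$B_k(A)1=(k+1)!\,(v-k)_k(1+t)^k.$$
So the case $j=0$ is a beta integral. The induction step uses $I_{k,j+1}=I_{k+1,j}-(k+\ell)(n-k-1+\ell)I_{k,j}$ and
$$(n-k-1)(v-k-1)-(n-k-1+\ell)(v-k-1-\ell)=\ell(v+\ell).$$

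Replace $B_k(a)$ by $I_{k,j}$ in the sum in (2). By (13) and Euler's identity, through order $\zeta^{N-1}$ that sum becomes $\frac{\ell I_{0,j}}{2(v-\ell-1)}$ times
$${}_2F_1(\tfrac12-v,\ell+1;\ell+2-v;\zeta)=\sqrt{1-\zeta}\ {}_2F_1(\ell+\tfrac32,1-v;\ell+2-v;\zeta).$$
Also
$$\frac{\mathcal G_{N-1-i}}{\mathcal G_{N-i}}=\frac{i(N^2-i^2)}{(v-i)(v+1+i)(i+\frac12)}.$$
Therefore
$$\langle(\Lambda q_j)(A)1\rangle=-C\delta^j\frac{\ell\, I_{0,j}}{v-\ell-1}\sum_{k=0}^{N-1}\tau_k^{(\ell)},\qquad \tau_k^{(\ell)}=\prod_{i=1}^k\frac{(N^2-i^2)(i+\ell+\frac12)}{(i+\frac12)(v+1+i)(v-\ell-1-i)}.\tag{14}$$

Put $T_k=(k+\frac12)(k+v+1)\tau_k^{(\ell-1)}$. For $0\le\ell\le d$ and $0\le k<N$,
$$\frac{((v-\ell)^2-N^2)(\ell+\frac12)}{v-\ell-1}\,\tau_k^{(\ell)}+T_{k+1}=\ell(v-\ell+\tfrac12)\,\tau_k^{(\ell-1)}+T_k,$$
because both sides equal $(k+\ell+\frac12)(k+v+1-\ell)\tau_k^{(\ell-1)}$. Sum over $k$, using $T_0=\frac{v+1}2$ and $T_N=0$. This shows that the numbers $\frac{2\ell(v-\ell+1/2)}{v+1}\sum_k\tau_k^{(\ell-1)}$ are the $X_\ell$ of (11). It also shows that the ratio of the values of (14) at $j$ and $j-1$ is $\alpha_\ell(1+1/X_\ell)$, as required.

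Finally, $t^i$ is a positive combination of the $y^j$ with $j\le i$. The coefficients in (10) are nonnegative and the $\mu_j$ are positive, so $\mathcal E(t^i,t^i)<0$. ∎

## 4. The dimension range

**Proposition 3.** Under (1), there is a polynomial $f$ of degree at most $d/2-1$ with $\mathcal E(f,Df)>0$.

*Proof.* Given $\pi$, expand $\pi\,\mathcal D\pi=\sum b_jq_j$ by (10) and (12). By Proposition 2, we need $\sum b_j\mu_j<0$. All decimals below are values of explicit rational numbers, correct to one unit in the last place.

*The pair $(2,25)$.* Take $\pi=100-133q_1+36q_2-2q_3+\frac1{100}q_4$.

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $b_j$ | −3300 | 9357.21 | −1393.05 | −3056.80 | 1978.10 | −302.645 | 16.0376 | −0.169138 | 1/2000 |
| $\mu_j$ | 1 | 0.361612 | 0.318938 | 0.581502 | 2.02410 | 13.0813 | 160.679 | 4218.51 | 398346 |

This gives $\sum b_j\mu_j=-30.7$.

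*Seven corners.* For all other pairs we use one of two cubics:
$$\pi_{\rm I}=-54+71q_1-19q_2+q_3,\qquad \pi_{\rm II}=-120+162q_1-38q_2+q_3.$$
For both, $b_6=4$. The other coefficients are:

| | $\pi_{\rm I}$ | $\pi_{\rm II}$ |
|---|---|---|
| $b_0$ | $-918$ | $-5040$ |
| $b_1$ | $2652-1938\delta$ | $15624-9576\delta$ |
| $b_2$ | $-68-7220\delta+8880\delta^2-1824\delta^3$ | $2640-42864\delta+36048\delta^2-3648\delta^3$ |
| $b_3$ | $-1190+8220\delta-7560\delta^2+1440\delta^3$ | $-8460+38760\delta-16680\delta^2+1440\delta^3$ |
| $b_4$ | $648-2208\delta+1296\delta^2$ | $3474-5172\delta+1296\delta^2$ |
| $b_5$ | $-91+168\delta$ | $-224+168\delta$ |

On $0\le\delta\le\frac1{29}$, the functions $b_1,b_2,b_4$ are convex, and $b_3,b_5$ are increasing. Put
$$\sigma_k=\sum_{j\le k}b_j\mu_j\quad(0\le k\le4),\qquad \sigma_5=\sigma_4+\mu_4\alpha_7(b_5+4\alpha_8).$$
We call the seven pairs in the next table *corners*. We use $\pi_{\rm I}$ at the first five and $\pi_{\rm II}$ at the last two.

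| $(N,n)$ | $\mu_1$ | $\mu_2$ | $\mu_3$ | $\mu_4$ | $\alpha_7$ | $\alpha_8$ | $\rho_7$ | $\sigma_1$ | $\sigma_2$ | $\sigma_3$ | $\sigma_4$ | $\sigma_5$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| (1,25) | .35294 | .30183 | .52839 | 1.73923 | 5.1296 | 9.2052 | 0.821 | −5.6 | −98.1 | −581.8 | 415.5 | −16.2 |
| (2,26) | .34067 | .28008 | .46975 | 1.47767 | 5.0429 | 9.2026 | 0.917 | −36.6 | −120.3 | −554.5 | 296.4 | −65.7 |
| (3,27) | .33345 | .26824 | .44095 | 1.36684 | 5.1912 | 9.8411 | 1.059 | −54.5 | −132.8 | −544.1 | 246.1 | −81.8 |
| (4,28) | .33053 | .26444 | .43533 | 1.36973 | 5.5682 | 11.2412 | 1.261 | −61.4 | −136.8 | −546.2 | 248.6 | −62.5 |
| (6,31) | .31572 | .24215 | .38616 | 1.20330 | 5.9785 | 13.3856 | 1.766 | −98.2 | −162.9 | −534.1 | 171.0 | −63.9 |
| (9,36) | .30218 | .22450 | .35447 | 1.13700 | 6.7620 | 18.2043 | 2.800 | −391.0 | −33.9 | −2692.9 | 1110.9 | −19.1 |
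| (18,53) | .27937 | .19705 | .30636 | 1.02421 | 7.9470 | 32.2493 | 6.665 | −722.1 | −347.9 | −2732.9 | 732.6 | −16.6 |

The table shows that at each corner:

* **(a)** $\sigma_1,\sigma_2,\sigma_5<0<\sigma_4$, and $3\sigma_3+4\sigma_4<0$.
* **(b)** $b_5+4\alpha_8(1+1/\rho_7)<0$.
* **(c)** $\sum_{j=1,2,4}|b_j'(0)|\,\mu_j\le(v-N-2)|b_0|$. The left side is below $6710<7.5\cdot918$ for $\pi_{\rm I}$, and below $18400<6.5\cdot5040$ for $\pi_{\rm II}$.

*Monotonicity.* Regard $N$ and $v$ as real parameters in (11). Every remaining pair in (1) with $n-2N\le22$ is reached from a corner by increasing $v$ with $v-N$ fixed. Every pair with $n-2N\ge23$ is reached from $(1,25)$ by increasing $v$, first with $N=1$ and then with $v-N$ fixed. We keep the corner's cubic along the path, and a bar denotes the value at the corner. Throughout, $v\ge\frac{25}2$.

Along these paths,
$$R_\ell:=-\frac{d\log\alpha_\ell}{dv}=\kappa_\ell+\frac{\ell-3}{(v+2)(v+\ell-1)},$$
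where
$$\kappa_\ell=\frac{v-N-\ell+1}{(v+N-\ell)(v-\ell+\frac12)}\quad\text{if $v-N$ is fixed},$$
$$\kappa_\ell=\frac1{v-\ell-1}+\frac1{v-\ell+1}-\frac1{v-\ell+\frac12}\in\Bigl[\frac1{v-\ell-\frac12},\frac1{v-\ell-1}\Bigr]\quad\text{if $N=1$ is fixed}.$$
We need three consequences.

**(i)** *The $\alpha_\ell$ decrease for $3\le\ell\le8$, and the $\rho_\ell$ increase for $\ell\le7$.* The first claim is clear. For fixed $v-N$, the second follows from $\frac1{v-\ell-1/2}+\frac1{v-\ell-1}>\frac2{v+N-\ell}$. For $N=1$, $\rho_\ell$ is a positive constant times $\frac{v-\ell-1/2}{v-\ell+1}$. Consequently the $X_\ell$ increase, and
$$\frac{\mu_j/\mu_{j-1}}{\bar\mu_j/\bar\mu_{j-1}}\le\frac{\alpha_{j+2}}{\bar\alpha_{j+2}}\le1\qquad(1\le j\le 6).$$

**(ii)** $R_7\le\frac43R_6$. Indeed, $\kappa_7/\kappa_6$ is at most $\frac{v-11/2}{v-13/2}\le\frac76$ in the first case, and at most $\frac{v-13/2}{v-8}\le\frac43$ in the second. The remaining summands also have ratio at most $\frac43$.

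**(iii)** $R_3\ge\dfrac{\bar v-\bar N-2}{2(v+2)^2}=-(\bar v-\bar N-2)\dfrac{d\delta}{dv}$. This is immediate from both formulas for $\kappa_3$.

*Comparison with the corner.* Put $\Theta_j=\mu_j/\bar\mu_j$ for $j\le4$, and $\Theta_5=\Theta_4\alpha_7/\bar\alpha_7$. By (i), $1=\Theta_0\ge\Theta_1\ge\dots\ge\Theta_5>0$. By (i) and (ii), $\Theta_5/\Theta_4\ge(\Theta_4/\Theta_3)^{4/3}$. Bernoulli's inequality then gives
$$\Theta_4-\Theta_5\le\tfrac43(\Theta_3-\Theta_4).\tag{15}$$
By (c), (i) and (iii),
$$\sum_j(b_j-\bar b_j)\mu_j\le\Theta_1(\bar\delta-\delta)(\bar v-\bar N-2)|b_0|\le|b_0|\,\Theta_1\log\frac1{\Theta_1}\le(1-\Theta_1)|b_0|.$$
By (11), (b) and (i),
$$\bar b_5\mu_5+4\mu_6=\mu_4\alpha_7\Bigl(\bar b_5+4\alpha_8+\frac{\bar b_5+4\alpha_8(1+1/\rho_7)}{X_7}\Bigr)\le\mu_4\alpha_7(\bar b_5+4\bar\alpha_8).$$
Summation by parts now yields
$$\sum_jb_j\mu_j\le(1-\Theta_1)|b_0|+\sum_{k=0}^4(\Theta_k-\Theta_{k+1})\bar\sigma_k+\Theta_5\bar\sigma_5.$$
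The first term cancels the term $k=0$. The terms $k=1,2$ are nonpositive by (a). The terms $k=3,4$ have nonpositive sum by (15) and (a). The last term is negative. ∎

## 5. A stable critical point

**Proposition 4.** There are a polynomial tensor $h=fH$ of degree at most $d$ and a box $\mathcal B\subset\mathbb R^n\times(0,\infty)$ with the following property. For each coordinate $z_i$, the derivative $\partial_{z_i}F_h$ is strictly positive on one of the two faces of $\mathcal B$ normal to $z_i$ and strictly negative on the other.

*Proof.* We first show that each $K=\partial_mH$ is a null vector of $\mathcal E$. Write $K_{ij}=\sum_lK_{ijl}x_l$ and put
$$W_i=\tfrac14\sum_{j,l}(K_{ijl}+K_{ilj}-K_{jli})x_jx_l.$$
Then $K=\mathcal L_W|dx|^2$ and $\operatorname{div}W=0$. Moreover, $W_i=\frac1{n+1}\sum_j\partial_j(W_ix_j-W_jx_i)$. Cutting off this antisymmetric potential gives compactly supported divergence-free fields $\tilde W$ with $\mathcal L_{\tilde W}|dx|^2\to K$ in $\|\cdot\|_*$. Their flows preserve $J$, and $(0,U)$ is a critical point of $J$. So $(\mathcal L_{\tilde W}|dx|^2,\tilde WU)$ is a null vector of $\mathcal Q_{(0,1)}$. It follows that $\mathcal E(K,\cdot)=0$.

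For $h=fH$, the symmetries of $H$ give $\nabla_\xi F_h(0,\varepsilon)=0$ and $\nabla_\xi^2F_h(0,\varepsilon)=T_f(\varepsilon)\,\mathrm{Id}$ for a scalar $T_f(\varepsilon)$. We have
$$\partial_\varepsilon F_h(0,1)=4\mathcal E(f,Df),\qquad \tfrac n2T_f(1)=\sum_m\mathcal E(\partial_mh,\partial_mh)+\mathcal E(h,\Delta h).$$
Since $\partial_mH$ is null and $\Delta H=0$, the function $\tau\mapsto\frac n2T_{f+\tau}(1)$ is affine, with slope $\mathcal E(H,\Delta(fH))$. This slope is linear in $f$, and it equals $4(v+2)\mathcal E(1,1)\neq0$ for $f=t$. Take $f$ from Proposition 3. After adding a small multiple of $t$, we may assume that the slope is nonzero.

The quadratic $\tau\mapsto\mathcal E(f+\tau,D(f+\tau))$ is positive at $0$ and has leading coefficient $\mathcal E(1,1)<0$. It therefore has two simple roots. At one of them, say $\tau_0$, we have $T_{f+\tau_0}(1)\ne0$.

The polynomial $\varepsilon\mapsto F_{(f+\tau_0)H}(0,\varepsilon)$ is nonconstant, because $f$ is nonconstant and $\mathcal E(t^i,t^i)\neq0$. Choose $\varepsilon_1$ near $1$ where its derivative is nonzero, and let $I$ be the interval between $1$ and $\varepsilon_1$. Move $\tau$ slightly to the appropriate side of $\tau_0$, and put $h=(f+\tau)H$. Then $\partial_\varepsilon F_h(0,\cdot)$ has opposite signs at the ends of $I$, and $T_{f+\tau}\ne0$ on $I$. The box $\mathcal B=[-r,r]^n\times I$ works for small $r$. ∎

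## 6. The metric, its Green function and its mass

**Lemma 5.** If $g$ is close to $g_c$ in a sufficiently high $C^L$ norm, then $P_g$ is coercive, and its Green function satisfies
$$C^{-1}|x-y|^{2N-n}\le G_g(y,x)\le C|x-y|^{2N-n}.$$

*Proof.* Coercivity is an open condition. Let $|\cdot|_y$ be the norm $g_y\oplus1$ on $\mathbb R^{n+1}=T_y\mathbb S^n\oplus\mathbb Ry$, and put $E(y,x)=\gamma|x-y|_y^{2N-n}$. Its leading term is the fundamental solution of the principal part of $P_g$ frozen at $y$. So $P_gE(y,\cdot)=\delta_y-R(y,\cdot)$ with $R=O(|x-y|^{1-n})$.

The same bound holds for the derivative of $R$ with respect to the metric, and $R=0$ when $g=g_c$. Hence $|R|\le C\epsilon|x-y|^{1-n}$, where $\epsilon=\|g-g_c\|_{C^L}$. Composition with $R$ therefore has norm $O(\epsilon)$ on kernels bounded by a multiple of $|x-y|^{2N-n}$. Thus
$$G_g=E+R*E+R*R*E+\dots=(1+O(\epsilon))E.\qquad∎$$

**The metric.** Fix $h$ and $\mathcal B$ from Proposition 4. Let $\chi$ be a radial cutoff, equal to $1$ on $|x|\le1$ and to $0$ on $|x|\ge2$. Put $x_j=(5j,0,\dots,0)$, $\lambda_j=2^{-j}$, and
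$$k_0(x)=\sum_{j\ge1}\lambda_j^{d+1/4}\chi(x-x_j)\,h\Bigl(\frac{x-x_j}{\lambda_j}\Bigr),\qquad k=ak_0+e^{-|x|^2}\beta(x),\qquad g=\Omega^2e^k.$$
Here $a>0$, and $\beta$ is a polynomial of degree at most two with values in the trace-free symmetric matrices. We choose $a$ small, and then $\beta$ small.

Every derivative of the $j$th summand is $O(\lambda_j^{1/4})$, so $k$ is a Schwartz function. Thus $g$ is smooth on $\mathbb S^n$, agrees with $g_c$ to infinite order at $o$, and is as close to $g_c$ in $C^L$ as we wish. Lemma 5 gives assertion 2 of the theorem.

**The Weyl tensor.** At each $x\in\mathbb R^n$, varying $\beta$ produces every trace-free 2-jet of $k$. Since the Weyl tensor is conformally invariant, the map sending $(x,\beta)$ to the Weyl tensor of $e^k$ at $x$ is transverse to zero. Algebraic Weyl tensors form a space of dimension greater than $n$. So the zero set has smaller dimension than the space of $\beta$'s, and its projection to that space has measure zero.

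Choose $\beta$ outside this projection. Then $g$ is not locally conformally flat, and $\mathcal Z(g)=\{o\}$.

**The mass.** Let $K=\varphi(t)H$ have compact support. Apply Proposition 1 to $K(x/\varepsilon)$, rescale, and let $\varepsilon\to0$. Only the leading coefficient of $\Lambda$ survives, so
$$P'(K)1=0,\qquad \int P''(K,K)1\,dx=-C\int|\partial^NK|^2dx.$$
The summands of $k_0$ are disjointly supported translates of such tensors. Hence $\int P_{ak_0}1\,dx=-Ca^2+O(a^3)$. With our order of choices,
$$\int_{\mathbb R^n}P_k1\,dx<0.\tag{16}$$

Let $G_0=G_{g_c}(o,\cdot)$, which is a positive multiple of $1/U$. The function $\phi=(P_g-P_{g_c})G_0$ is smooth, because the coefficients of $P_g-P_{g_c}$ vanish to infinite order at $o$. We have $G_g(o,\cdot)=G_0-P_g^{-1}\phi$.

To the order entering the definition of mass, the normalized conformal normal factor and coordinates at $o$ depend only on the jet of $g$ [LP]. They therefore agree with those of $g_c$, which turn $G_0$ into the Euclidean fundamental solution. So the mass at $o$ is
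$$-(P_g^{-1}\phi)(o)=-\int G_g(o,\cdot)\,\phi=-\int G_0\,\phi+\int\phi\,P_g^{-1}\phi.$$
The last integral is nonnegative by coercivity. By conformal covariance, $\int G_0\phi=C\int_{\mathbb R^n}P_k1\,dx$, which is negative by (16). This proves assertion 3.

## 7. The solutions

Use the coordinate $y=(x-x_j)/\lambda_j$, and write the rescaled operator $P_k$ as $P_0+T_j$. By scale invariance, $\|T_j\|=\|P_k-P_0\|\le C\sup[k]$. We take $a$ and $\beta$ so small that $L_z+T_j:K_z^\perp\to(K_z^\perp)^*$ has a uniformly bounded inverse.

Put $\eta_j=a\lambda_j^{d+1/4}$ and $Z=\nabla_zU_z$. We claim that for every $w\in\mathcal H$, and uniformly for $z\in\mathcal B$ and $Y\in\{U_z,Z\}$,
$$T_jw\to0,\qquad \eta_j^{-1}T_jY\to P'(h)Y,\qquad \eta_j^{-2}\langle T_jU_z,Z\rangle\to\langle P''(h,h)U_z,Z\rangle.\tag{17}$$
The first two limits are in $\mathcal H^*$.

To see this, let $h_j=\chi(\lambda_j\cdot)h$. Removing $\chi(x-x_j)e^{-|x|^2}\beta$ from $k$ changes $P_k$ by $O(e^{-j^2})=o(\eta_j^2)$ in norm. Hence
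$$T_j=(P_{\eta_jh_j}-P_0)+V_j+o(\eta_j^2),$$
where the operators $V_j$ are uniformly bounded and their coefficients vanish on $|y|\le1/\lambda_j$.

The first term satisfies (17) by (6) and (7), since $\sup[\eta_jh_j]=O(\lambda_j^{1/4})$ and $\|h_j-h\|_*\to0$. In pairings with $V_j$, each function may be multiplied by $1-\chi(2\lambda_jy)$. For fixed $w$, this product tends to zero in $\mathcal H$. For $Y$, its norm is $O(\lambda_j^{v-N})$, which is $o(\eta_j)$ by (5). This proves (17).

Let $\mathcal N_z(w)=(U_z+w)_+^p-U_z^p-pU_z^{p-1}w$. The function $u=U_z+w$ solves $(P_0+T_j)u=cu_+^p$ exactly when
$$(L_z+T_j)w+T_jU_z-c\,\mathcal N_z(w)=0.\tag{18}$$
By the Sobolev inequality, $\mathcal N_z:\mathcal H\to\mathcal H^*$ has arbitrarily small Lipschitz constant near $0$. For large $j$, the contraction principle gives $w_{j,z}\in K_z^\perp$ solving (18) on $K_z^\perp$. This solution is continuous in $z$ and has norm $O(\eta_j)$.

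Let $w_z$ be the function of §3.1 for the tensor $h$. By (17), $(L_z+T_j)(w_{j,z}/\eta_j-w_z)\to0$ on $K_z^\perp$. Thus $w_{j,z}/\eta_j\to w_z$ in $\mathcal H$, uniformly on $\mathcal B$.

It remains to satisfy (18) on $K_z$, that is, to find a zero of
$$\Phi_j(z)=\langle T_jU_z,Z\rangle+\langle T_jZ,w_{j,z}\rangle-c\int\mathcal N_z(w_{j,z})Z\in\mathbb R^{n+1}.$$
Since $|Z|\le CU_z$, Taylor's formula and Hölder's inequality give
$$\int\mathcal N_z(w)Z=\tfrac{p(p-1)}2\int U_z^{p-2}w^2Z+O\bigl(\|w\|_{\mathcal H}^{\min(3,p+1)}\bigr).$$
By (17) and (8), $\eta_j^{-2}\Phi_j\to\frac12\nabla F_h$ uniformly on $\mathcal B$. Proposition 4 and the Poincaré–Miranda theorem give a zero $z_j\in\mathcal B$ of $\Phi_j$ for every large $j$.

Undo the scaling and divide by $U$. This gives nonzero weak solutions $u_j\in H^N(\mathbb S^n)$ of $P_gu=cu_+^p$. They are positive, because $G_g>0$.

For regularity, let $u=u_j$ and put $V=cu^{p-1}\mathbf 1_{\{u>m\}}$. Then $u-P_g^{-1}(Vu)$ is bounded. Fix a finite $q>p+1$. For large $m$, the norm $\|V\|_{L^{n/2N}}$ is small. By Lemma 5 and the Hardy–Littlewood–Sobolev inequality, $P_g^{-1}V$ is then a contraction on both $L^{p+1}$ and $L^q$. So $u\in L^q$ for every finite $q$, and elliptic regularity makes $u$ smooth.

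Finally, $w_{j,z_j}\to0$ in $L^{p+1}$. Hence a fixed positive amount of the conformally invariant integral $\int u_j^{p+1}dv_g$ lies in the ball $|x-x_j|\le\lambda_j$. The volume of this ball tends to zero, so $\max u_j\to\infty$. This proves assertion 1 and completes the proof of the theorem. ∎
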